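# The Optimal Ziv-Zakai Lower Bound on the MMSE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounds of Ziv-Zakai type control the minimum mean squared error (MMSE) from below through the errors of $M$-ary hypothesis tests. This paper strengthens the general bounds of Jeong, Dytso and Cardone and determines the best bound of this type.

The first part gives two bounds for arbitrary priors and channels. One uses the same test errors as the valley-filling and single-point bounds, and it dominates both. The other is optimal: it equals the MMSE of a least favorable channel, so no bound that is monotone in the $M$-ary test errors can exceed it.

The second part shows that the optimal bound tensorizes and is tight in high noise. It also settles a conjecture on the single-point bound in low noise.

The third part concerns tightness. With only two hypotheses, the optimal bound equals the MMSE for every prior on every channel with monotone likelihood ratio, including the scalar Gaussian channel at every noise level. Among informative channels with positive continuous densities, no others have this property, however many hypotheses are used.

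## I. Introduction

The MMSE is the benchmark for Bayesian estimation under quadratic loss. It seldom has a closed form, so lower bounds are used in its place. The Weiss-Weinstein family [9] obtains such bounds from the Cauchy-Schwarz inequality. The Ziv-Zakai family [2]–[6] obtains them from detection: a good estimator yields good tests, so hard tests force a large error.

Jeong, Dytso and Cardone [1], building on Bell [5], proved two bounds of the latter kind for every prior on $\mathbb R^d$ and every number $M$ of hypotheses. For $d=1$ and $M=2$, let $h(t)$ be the error in testing $X=x$ against $X=x+t$, integrated over $x$. The valley-filling bound and the single-point bound are

$$
\mathrm{mmse}\ge\int_0^\infty \frac t2\,\sup_{t'\ge t}h(t')\,dt,\qquad
\mathrm{mmse}\ge\sup_{\Delta>0}\frac{\Delta^2}{2}h(\Delta).
$$

It is shown in [1] that neither dominates the other and that the first is not tight for discrete priors in high noise. Without valley filling, the first is tight for a continuous scalar parameter only when the posteriors are symmetric and unimodal. In other refinements, Routtenberg and Tabrikian [7] use infinitely many hypotheses, and Tsang [8] replaces translations by general maps. Merhav [17] optimizes the weights of two-point tests in the minimax setting.

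Three questions remain. *Does one bound contain both of the above? What is the best bound that $M$-ary tests can give? For which channels is it equal to the MMSE?* This paper answers the first two in general, and the third for channels with positive continuous densities.

### A. Contributions and Organization

- Section II defines the tests and the class of bounds under study.
- Section III presents the bounds. Theorem 1 improves [1, Theorems 1 and 2] without using new information. Theorem 2 gives the optimal bound and its converse.
- Section IV treats high and low noise.
- Section V treats tightness. Theorem 3 proves equality with the MMSE under monotone likelihood ratio, and Theorem 4 is its converse. Examples follow.
- Section VI concludes. The proofs are in the appendices.

Several ingredients are classical. Moving the decision threshold is the idea behind Bell's single-point bound [5]. Theorem 2 is a separation argument in the spirit of Blackwell [10]. Proposition 1 starts from the mixture representation of squared loss [14]. Theorem 3 combines Theorem 2 with an argument of the kind used by Karlin and Rubin [11] and Lehmann [12]; the link between Lehmann's order and pairwise comparisons is due to Jewitt [13].

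## II. Preliminaries and Problem Formulation

### A. Notation

Subscripts on a vector denote coordinates, and superscripts index a list of points. We write $a_+=\max\{a,0\}$, and $P_{X-u}$ is the law of $X-u$.

### B. Problem Formulation

The parameter $X\in\mathbb R^d$ has prior $P$. The channel $W=(W_x)$ is a Markov kernel into a standard Borel space, and $Y$ is its output. Set
$$\mathrm{mmse}(P,W)=\inf_\phi\mathbb E\|X-\phi(Y)\|^2\in[0,\infty].$$
Randomizing $\phi$ does not lower this value.

**Definition 1.** For points $\mathbf x=(x^0,\dots,x^{M-1})$ and weights $p\in[0,\infty)^M$, the minimum test error is

$$
P_e(\mathbf x,p;W)=\min_\psi\sum_k p_k\int(1-\psi_k)\,dW_{x^k}=\sum_kp_k-\int\max_k p_k\,dW_{x^k}.\tag{1}
$$

Here $\psi$ ranges over decision rules, that is, measurable maps into the probability simplex on $\{0,\dots,M-1\}$.

**Definition 2** ([1]). Given $u^0,\dots,u^{M-1}\in\mathbb R^d$, let $\mu=\sum_kP_{X-u^k}$ and $p_k=dP_{X-u^k}/d\mu$. For $t>0$ and $1\le i\le d$, put

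$$
h_i(t)=\sup_{u^k_i=kt\ \forall k}\int P_e\big((x+u^k)_k,\,p(x);W\big)\,\mu(dx),\qquad
g_i(t)=\sup_{t'\ge t}\frac{h_i(t')}{M-1}.
$$

The bounds of [1] are

$$
\overline{\mathsf{ZZ}}_M=\sum_{i=1}^d\int_0^\infty\frac t2\,g_i(t)\,dt,\qquad
\mathsf{ZZ}^{\rm sp}_M=\sum_{i=1}^d\sup_{\Delta>0}\frac{\Delta^2h_i(\Delta)}{2(M-1)}.
$$

**Definition 3.** Write $W'\preceq_M W$ if there is a Borel set $G$ with $P(G)=1$ such that
$$P_e(\mathbf x,p;W')\ge P_e(\mathbf x,p;W)\quad\text{for all }\mathbf x\in G^M\text{ and all }p.$$
A functional $B(P,W)$ is a *test-based bound of order $M$* if $B\le\mathrm{mmse}$ for all $(P,W)$, and $W'\preceq_MW$ implies $B(P,W')\ge B(P,W)$.

The last condition says that harder tests cannot lower the bound. It holds for both bounds of [1], because almost every hypothesis of positive weight in Definition 2 lies in $G$.

## III. Ziv-Zakai Bounds

### A. A Transport Bound

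The valley-filling bound pairs an overestimate by $s$ with an underestimate by the same amount. Any other pairing is also valid. Let $\Pi$ be the set of Borel measures on $(0,\infty)^2$ both of whose marginals are at most $2s\,ds$. Define

$$
\mathsf{ZZ}^{\rm tr}_M=\sum_{i=1}^d\sup_{\pi\in\Pi}\int g_i(s+s')\,\pi(ds,ds'),
$$

$$
\mathsf{ZZ}^{\rm cf}_M=\sum_{i=1}^d\sup_{\Delta\ge0}\left\{\frac{\Delta^2}{2}g_i(\Delta)+\int_\Delta^\infty\min\Big\{t-\Delta,\frac t2\Big\}\,g_i(t)\,dt\right\},\tag{2}
$$

where the first term in (2) is zero at $\Delta=0$.

**Theorem 1.** For every prior, every channel and every $M\ge2$,

$$
\mathrm{mmse}\ \ge\ \mathsf{ZZ}^{\rm tr}_M\ \ge\ \mathsf{ZZ}^{\rm cf}_M\ \ge\ \max\{\overline{\mathsf{ZZ}}_M,\ \mathsf{ZZ}^{\rm sp}_M\}.
$$

If $\overline{\mathsf{ZZ}}_M<\infty$, then $\mathsf{ZZ}^{\rm tr}_M>\overline{\mathsf{ZZ}}_M$ if and only if some $g_i$ is not convex on $(0,\infty)$.

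*Proof.* See Appendix A.

### B. The Optimal Bound

Theorem 1 still uses only translated hypotheses and threshold decisions. We now remove both restrictions.

**Definition 4.** A *component* is a triple $(\pi,p,\psi)$ in which:

- $\pi$ is a finite measure on $(\mathbb R^d)^M$ whose marginals have bounded densities $f_0,\dots,f_{M-1}$ with respect to $P$;
- $p$ is a weight vector;
- $\psi$ is a continuous decision rule on $\mathbb R^d$.

Its *total error* and its *charge* are

$$
b=\int P_e(\mathbf x,p;W)\,\pi(d\mathbf x),\qquad \ell(x,u)=\sum_kp_kf_k(x)\big(1-\psi_k(u)\big).
$$

A *scheme* is a finite list of components, and its $b$ and $\ell$ are the sums over the list. Set

$$
\mathsf{ZZ}^\star_M(P,W)=\sup_{\rm schemes}\Big\{b-\mathbb E\sup_{u\in\mathbb R^d}\big[\ell(X,u)-\|u-X\|^2\big]\Big\}.\tag{3}
$$

A scheme runs its tests on the estimate $u$. It pays a penalty wherever the testing loss charged to $x$ exceeds the squared error. Each scheme gives a lower bound, and the main theorem says that these bounds exhaust the method.

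**Theorem 2.** For every prior, every channel and every $M\ge2$,

$$
\mathsf{ZZ}^\star_M(P,W)=\min_{W'\preceq_MW}\mathrm{mmse}(P,W'),\tag{4}
$$

and the minimum is attained. Consequently $\mathsf{ZZ}^\star_M$ is the largest test-based bound of order $M$, it is nondecreasing in $M$, and

$$
\mathrm{mmse}\ \ge\ \mathsf{ZZ}^\star_M\ \ge\ \mathsf{ZZ}^{\rm tr}_M\ \ge\ \max\{\overline{\mathsf{ZZ}}_M,\ \mathsf{ZZ}^{\rm sp}_M\}.
$$

*Proof.* See Appendix B.

**Remark 1.** Theorem 2 also covers the other refinements.

- Tsang's bounds [8] on the coordinates of $X$ are test-based of order two, so $\mathsf{ZZ}^\star_2$ dominates them.
- The same holds for the Weiss-Weinstein bound $t^2\rho(t)^2/[2-2\rho(2t)]$, where $d=1$ and $\rho(t)$ is the Bhattacharyya coefficient of the laws of $(X,Y)$ and $(X-t,Y)$. Indeed, $\sqrt{ab}=\frac14\int_0^\infty\min\{a,\lambda b\}\lambda^{-3/2}d\lambda$ expresses $\rho$ as a positive mixture of binary test errors.
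- For summable $a_l\ge0$ we have $M^{-1}\sum_l\max_{0\le k<M}a_{l+k}\to\max_la_l$. By (1) and dominated convergence, $h_1(t)/(M-1)$ therefore tends to the outage bound $1-\mathbb E\int_0^t\max_lf_{X|Y}(x+lt|Y)\,dx$ of [7]. By Fatou's lemma, $\sup_M\mathsf{ZZ}^\star_M$ dominates the resulting MMSE bound, with or without valley filling.

The next bound is an explicit one that uses only binary tests. For each $i$, choose a function $r_c(x)\ge0$, jointly measurable in $(c,x)$, and put
$$A_c^+=\mathbb E[(X_i-c)_+r_c(X)],\qquad A_c^-=\mathbb E[(c-X_i)_+r_c(X)].$$

**Proposition 1.** We have

$$
\mathsf{ZZ}^\star_2\ge2\sum_{i=1}^d\int\!\!\iint(c-x_i)_+(x'_i-c)_+\,P_e\Big((x,x'),\Big(\frac{r_c(x')}{A_c^+},\frac{r_c(x)}{A_c^-}\Big);W\Big)P(dx)P(dx')\,dc,\tag{5}
$$

where $c$ runs over the values with $0<A_c^\pm<\infty$. On the scalar additive Gaussian channel, for every prior, a choice of $r$ makes the right side equal to the MMSE.

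*Proof.* See Appendix C.

### C. On Tensorization

**Proposition 2.** If $P=\prod_iP_i$ and $W_x=\prod_iW_{i,x_i}$, then $\mathsf{ZZ}^\star_M(P,W)=\sum_i\mathsf{ZZ}^\star_M(P_i,W_i)$.

*Proof.* See Appendix C.

## IV. Asymptotics

### A. High-Noise Asymptotics

The bounds of [1] can stay below the variance in high noise. The optimal bound cannot.

**Proposition 3.** Let $\mathbb E\|X\|^2<\infty$. Suppose that, for all $x$ and $x'$, the total variation distance between $W^\eta_x$ and $W^\eta_{x'}$ tends to zero as $\eta\to\infty$. Then $\mathsf{ZZ}^\star_2(P,W^\eta)\to\sum_i\mathrm{Var}(X_i)$.

*Proof.* See Appendix C.

### B. Low-Noise Asymptotics

Let $Y=X+\sqrt\eta\,Z$ with $Z$ standard Gaussian. Let $P=\alpha P_C+(1-\alpha)P_D$, with $P_C$ absolutely continuous and $P_D$ discrete. By [1, Section IV-B], both $\mathrm{mmse}/\eta$ and $\overline{\mathsf{ZZ}}_2/\eta$ tend to $\alpha d$ as $\eta\to0$. The bounds $\mathsf{ZZ}^{\rm cf}_2$, $\mathsf{ZZ}^{\rm tr}_2$ and $\mathsf{ZZ}^\star_2$ inherit this limit.

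Put $\gamma_0=4\sup_{\tau>0}\tau^2\Pr(Z_1>\tau)\approx0.66$. Proposition 2 of [1] places the limit of $\mathsf{ZZ}^{\rm sp}_2/\eta$ between $\gamma_0\alpha d$ and $\alpha d$, and its authors conjecture that the upper bound is strict. The next result shows that the lower endpoint is the answer, which proves the conjecture for $\alpha>0$.

**Proposition 4.** For every $M\ge2$, $\ \limsup_{\eta\to0}\mathsf{ZZ}^{\rm sp}_M/\eta\le\gamma_0\alpha d$.

*Proof.* See Appendix C.

## V. Tightness and Comparison

### A. Tightness

Let $d=1$, and let $W_x$ have density $w(\cdot|x)$ with respect to a probability measure $\mu$. The channel has *monotone likelihood ratio* (MLR) if there is a real statistic $T$ such that, for all $x<x'$,

$$
w(y|x)\,w(y'|x')\ge w(y'|x)\,w(y|x')\quad\text{for }\mu^2\text{-a.e. }(y,y')\text{ with }T(y)\le T(y').\tag{6}
$$

Examples include additive noise with a log-concave density, and the Poisson and binomial channels.

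**Theorem 3.** If $W$ has MLR, then $\mathsf{ZZ}^\star_2(P,W)=\mathrm{mmse}(P,W)$ for every prior $P$.

*Proof.* See Appendix D.

The prior may be discrete, continuous or singular, and the noise level is arbitrary. By Proposition 2, equality extends to product priors on parallel MLR channels. One might hope that a larger $M$ makes further channels tight. For regular channels it does not.

**Theorem 4.** Let $\mathcal X\subseteq\mathbb R^d$ be open and connected. Suppose that $w(y|x)$ is positive and continuous in $x\in\mathcal X$ for every $y$. For any $M\ge2$, the following are equivalent:

1. $\mathsf{ZZ}^\star_2=\mathrm{mmse}$ for every prior on $\mathcal X$;
2. $\mathsf{ZZ}^\star_M=\mathrm{mmse}$ for every three-point prior on $\mathcal X$;
3. either $d=1$ and $W$ has MLR, or $W_x$ does not depend on $x$.

*Proof.* See Appendix E.

**Remark 2.** Some regularity is needed in Theorem 4. On the channel that reveals $X$ or, with probability $e$, erases it, $P_e=e\min\{p_0,p_1\}$ for distinct points. For $\mathbb E\|X\|^2<\infty$, the bound (5) with $r\equiv1$ then equals $e\sum_i\mathrm{Var}(X_i)$, which is the MMSE, in every dimension.

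### B. Comparison

The three examples below are verified in Appendix F. In the first, the closed form (2) is already tight.

**Example 1.** Let $X$ be uniform on $[0,\frac12]\cup[1,\frac32]$ and independent of $Y$. The first four entries below are from [1, Table I].

| MMSE | $\sup_M\overline{\mathsf{ZZ}}_M$ | Bound of [7], valley-filled | $\mathsf{ZZ}^{\rm sp}_M$, any $M$ | $\mathsf{ZZ}^{\rm cf}_2$ |
|---|---|---|---|---|
| $13/48$ | $10/48$ | $10/48$ | $12/48$ | $13/48$ |

The gain from Theorem 2 is not limited to a constant factor.

**Example 2.** There is a bounded scalar prior with $\overline{\mathsf{ZZ}}_M=\mathsf{ZZ}^{\rm sp}_M=0$ for every $M$ and every channel. For this prior, $\mathsf{ZZ}^\star_2=\mathrm{mmse}>0$ on the Gaussian channel at every noise level.

Outside the MLR class, even the optimal bound can miss the MMSE by an arbitrarily large factor.

**Example 3.** Let $N=2^n$, and let $X$ be uniform on $\{1/N,2/N,\dots,1\}$. Let $Y$ be the unordered pair $\{X,X'\}$, with $X'$ uniform on the other $N-1$ points. Then

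$$
\mathrm{mmse}=\frac{N+1}{24N},\qquad \sup_M\mathsf{ZZ}^\star_M\le\frac1{6(N-1)}.
$$

## VI. Conclusion

The valley-filling and single-point bounds are special cases of one transport bound, and (2) improves both with a one-parameter search. The best test-based bound of each order is (3). It is exact for all priors on MLR channels. On any other informative channel with a positive continuous density, no test-based bound of any order is exact for all priors.

Two limitations remain. The bound (3) is variational, and we have no closed form for it in general. We also do not claim that $\mathsf{ZZ}^{\rm tr}_M$ is the best bound that depends on the functions $h_i$ alone.

## Appendix A: Proof of Theorem 1

**Lemma 1.** Let $\phi$ be any estimator and $\epsilon=\phi_i(Y)-X_i$. For $s,s'>0$,
$$\Pr(\epsilon>s)+\Pr(\epsilon\le-s')\ge g_i(s+s').$$

*Proof.* Fix $t\ge s+s'$ and points $u^k$ with $u^k_i=kt$. In the test at $x$, decide $k$ when
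$$\phi_i(Y)-x_i\in\big((k-1)t+s,\ kt+s\big],$$
with the first interval extended to $-\infty$ and the last to $+\infty$.

Under hypothesis $k$ we have $X=x+u^k$, so $\epsilon=\phi_i(Y)-x_i-kt$. The rule errs exactly when $\epsilon>s$ and $k<M-1$, or when $\epsilon\le s-t$ and $k>0$. Since $p_k\,d\mu=dP_{X-u^k}$, its integrated error is
$$(M-1)\big[\Pr(\epsilon>s)+\Pr(\epsilon\le s-t)\big].$$
This is at least the integral of $P_e$. Use $s-t\le-s'$ and take suprema over the $u^k$ and $t$. ∎

For $\pi\in\Pi$, the marginal constraints and Lemma 1 give

$$
\mathbb E\epsilon^2=\int_0^\infty2s\Pr(\epsilon>s)\,ds+\int_0^\infty2s'\Pr(\epsilon\le-s')\,ds'\ge\int g_i(s+s')\,d\pi.
$$

Summing over $i$ proves the first inequality.

For the second, put density $2\min\{s,\Delta-s\}$ on the points $(s,\Delta-s)$, $0<s<\Delta$. This part has mass $\Delta^2/2$. Put the remaining density $2s-2(\min\{s,\Delta-s\})_+$ on the points $(s,s)$. Both marginals equal $2s\,ds$, and the substitution $t=2s$ gives the expression in (2).

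For the third, take $\Delta=0$ in (2) to obtain $\overline{\mathsf{ZZ}}_M$, and drop the integral to obtain $\mathsf{ZZ}^{\rm sp}_M$.

It remains to decide strictness. Write $g=g_i$, and let $\pi_0$ be the measure above for $\Delta=0$. If $g$ is convex, then $2g(s+s')\le g(2s)+g(2s')$, so $\pi_0$ is optimal.

Otherwise, consider the symmetric set
$$A=\{(s,s'):2g(s+s')>g(2s)+g(2s')\}.$$
It has positive Lebesgue measure. If it were null, taking limits from above would show that the right-continuous version of the monotone function $g$ is midpoint convex. That version would then be convex, hence continuous and equal to $g$.

Choose $0<a<b$ such that $A\cap[a,b]^2$ has positive measure. Let $\lambda$ be Lebesgue measure on this set, and let $\lambda'$ be its marginal placed on the diagonal. Then $\pi_0+(2a/b)(\lambda-\lambda')$ belongs to $\Pi$ and has a strictly larger value than $\pi_0$. ∎

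## Appendix B: Proof of Theorem 2

We use one external result, a consequence of Kellerer's duality theorem [16].

**Fact** ([15, Proposition 2.1]). Let $B\subseteq(\mathbb R^d)^M$ be Borel, with $\pi(B)=0$ for every coupling $\pi$ of $M$ copies of $P$. Then there is a $P$-null set $N$ such that every tuple in $B$ has an entry in $N$.

The function $P_e$ is Borel in $\mathbf x$, being an infimum over the partitions from a countable generating algebra. Let $\Gamma$ be the set of laws $\gamma$ of pairs $(X,U)\in\mathbb R^d\times\mathbb R^d$ with $X\sim P$. Let $\nu^\gamma$ be the channel from $X$ to $U$, and let $D(\gamma)=\int\|u-x\|^2d\gamma$. For every component,

$$
\int\ell\,d\gamma=\int e_\gamma(\mathbf x,p,\psi)\,\pi(d\mathbf x),\qquad
e_\gamma(\mathbf x,p,\psi)=\sum_kp_k\int(1-\psi_k)\,d\nu^\gamma_{x^k}.\tag{7}
$$

**Step 1: every scheme gives a lower bound.** Let $W'\preceq_MW$ have output $Y'$, and let $\gamma$ be the law of $(X,\phi(Y'))$. Since $\psi\circ\phi$ is a decision rule for $W'$, we have $e_\gamma\ge P_e(\mathbf x,p;W)$ for $\pi$-almost every $\mathbf x$. By (7), $b\le\int\ell\,d\gamma$ for every scheme. The expression in (3) is therefore at most $D(\gamma)$.

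This proves "$\le$" in (4). If $v=\mathsf{ZZ}^\star_M$ is infinite, we are done with $W'=W$. Assume $v<\infty$. The empty scheme shows that $v\ge0$.

**Step 2: some $\gamma$ satisfies $D(\gamma)\le v$ and $\int\ell\,d\gamma\ge b$ for every component.** The sublevel sets of $D$ in $\Gamma$ are tight and weakly closed, hence compact. Each map $C(\gamma)=b-\int\ell\,d\gamma$ is affine. It is also weakly continuous on $\Gamma$, because each $f_k$ can be approximated in $L^1(P)$ by bounded continuous functions.

Suppose the claim fails. By compactness, there are finitely many components such that no $\gamma$ satisfies $D\le v$ and $C_1,\dots,C_n\le0$. The set

$$
\mathcal E=\{z\in\mathbb R^{n+1}:\ \text{some }\gamma\in\Gamma\text{ has }D(\gamma)\le z_0\text{ and }C_j(\gamma)\le z_j\text{ for all }j\}
$$

is nonempty, convex and closed, and it omits $(v,0,\dots,0)$. Hence there are $\lambda\in\mathbb R^{n+1}$ and $\delta>0$ with $\lambda\cdot z\ge\lambda_0v+\delta$ on $\mathcal E$.

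Since $\mathcal E$ is closed under increasing any coordinate, $\lambda\ge0$. Since $z_0\ge0$ on $\mathcal E$, we may increase $\lambda_0$ slightly at the price of halving $\delta$. After rescaling, we may therefore take $\lambda_0=1$.

Multiply the measure of component $j$ by $\lambda_j$. The resulting scheme satisfies

$$
b-\int\big[\ell(x,u)-\|u-x\|^2\big]d\gamma\ge v+\delta\quad\text{whenever }D(\gamma)<\infty.\tag{8}
$$

Let $U$ be the first point of a fixed dense sequence at which $\ell(X,u)-\|u-X\|^2$ is within $\delta/2$ of its supremum. This choice is measurable, and it has finite $D$ because $\ell$ is bounded. By (8), the scheme has value at least $v+\delta/2$ in (3), a contradiction.

**Step 3: this $\gamma$ satisfies $\nu^\gamma\preceq_MW$.** Fix a countable family $\Psi$ of continuous rules that is dense for locally uniform convergence. For rational $p$ and $\psi\in\Psi$, let
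$$B=\{\mathbf x:e_\gamma(\mathbf x,p,\psi)<P_e(\mathbf x,p;W)\}.$$
If a coupling $\pi$ gave $B$ positive mass, then by (7) the component $(\pi|_B,p,\psi)$ would violate Step 2. So the Fact applies to $B$.

Remove the countably many resulting null sets to obtain $G$. Then $e_\gamma\ge P_e(\cdot\,;W)$ on $G^M$ for all rational $p$ and all $\psi\in\Psi$. Under a finite measure, every measurable rule is an almost everywhere limit of continuous rules. Hence the infimum of $e_\gamma$ over $\Psi$ is $P_e(\mathbf x,p;\nu^\gamma)$. Continuity in $p$ gives $\nu^\gamma\preceq_MW$.

Finally, $\mathrm{mmse}(P,\nu^\gamma)\le D(\gamma)\le v$. This proves (4), with attainment.

**Consequences.** By (4), $\mathsf{ZZ}^\star_M$ is test-based. If $B$ is test-based and $W'$ attains the minimum, then
$$B(P,W)\le B(P,W')\le\mathrm{mmse}(P,W')=\mathsf{ZZ}^\star_M(P,W).$$
This applies to $\mathsf{ZZ}^{\rm tr}_M$, which is nondecreasing in the $h_i$. Setting one weight to zero shows that $\preceq_{M+1}$ implies $\preceq_M$, which gives monotonicity in $M$. ∎

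## Appendix C: Proofs of Propositions 1–4

**Proposition 1.** For real $u$ and $x$,

$$
(u-x)^2=2\int\big[(c-x)_+\mathbb 1\{u>c\}+(x-c)_+\mathbb 1\{u\le c\}\big]dc.\tag{9}
$$

Given an estimator $\phi$, bound $P_e$ in (5) by the error of the rule that decides $x'$ when $\phi_i(Y)>c$. By the definition of $A_c^\pm$, the double integral is then at most
$$\mathbb E\big[(c-X_i)_+\mathbb 1\{\phi_i(Y)>c\}+(X_i-c)_+\mathbb 1\{\phi_i(Y)\le c\}\big].$$
By (9), the right side of (5) is at most the MMSE. It is monotone in the test errors, so Theorem 2 gives (5).

Now take the Gaussian channel and a nondegenerate prior; the degenerate case is trivial. The posterior mean $\phi$ is a continuous increasing bijection from $\mathbb R$ onto the interior $I$ of the convex hull of the support. For $c\in I$, put $y_c=\phi^{-1}(c)$ and $r_c(x)=w(y_c|x)$. Then $A_c^+=A_c^-\in(0,\infty)$.

For $x<c<x'$, the optimal test decides $x'$ when $w(y|x')/w(y|x)>w(y_c|x')/w(y_c|x)$. This is the event $\phi(y)>c$, so the rule used above is optimal. Values $c\notin I$ contribute nothing to (9). Hence equality holds. ∎

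**Proposition 2.** Let $W'\preceq_MW$. For almost every value $z$ of the coordinates other than $i$, the channel $x_i\mapsto W'_{(x_i,z)}$ is $\preceq_MW_i$. Conditionally on $z$, any estimator therefore has $i$th squared error at least $\mathsf{ZZ}^\star_M(P_i,W_i)$. Summing over $i$ and using (4) gives "$\ge$".

For the reverse inequality, replace each $W_i$ in turn by its minimizer in (4). Conditionally on the other outputs, a test is a test through the $i$th channel, with its weights multiplied by the likelihoods of those outputs. So no replacement lowers any $P_e$. The final product channel has MMSE at most $\sum_i\mathsf{ZZ}^\star_M(P_i,W_i)$. ∎

**Proposition 3.** Take $r\equiv1$ in (5). Each binary error tends to the smaller of the two weights. By Fatou's lemma,
$$\liminf_{\eta\to\infty}\mathsf{ZZ}^\star_2\ge2\sum_i\int\min\{A_c^-,A_c^+\}\,dc=\sum_i\mathrm{Var}(X_i).$$
The equality follows by splitting the integral at $c=\mathbb EX_i$. The MMSE never exceeds this sum. ∎

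**Proposition 4.** Let $\epsilon$ be the error vector of any estimator. Lemma 1 with $s=s'=\tau\sqrt\eta$ gives
$$\mathsf{ZZ}^{\rm sp}_M/\eta\le\sum_i\sup_{\tau>0}2\tau^2\Pr(|\epsilon_i|\ge\tau\sqrt\eta).$$
Fix $R>0$ and a finite set $F$ with $P_D(F)\ge1-\delta$. Estimate $X$ by the nearest point of $F$ if that point is within $R\sqrt\eta$ of $Y$, and by $Y$ otherwise. Then $\|\epsilon\|\le\sqrt\eta(\|Z\|+R)$.

Let $C$ be the event that $X$ is drawn from $P_C$, and let $B=\{\epsilon\ne\sqrt\eta\,Z\mathbb 1_C\}$. Since $P_C(F)=0$,
$$\limsup_{\eta\to0}\Pr(B)\le\delta+\Pr(\|Z\|>R).$$
Splitting on $B$, the Markov and Cauchy-Schwarz inequalities give
$$2\tau^2\Pr(|\epsilon_i|\ge\tau\sqrt\eta)\le\gamma_0\alpha+2\big(\mathbb E(\|Z\|+R)^4\,\Pr(B)\big)^{1/2}.$$
Let $\eta\to0$, then $\delta\to0$, and then $R\to\infty$. ∎

## Appendix D: Proof of Theorem 3

Let $W'\preceq_2W$ on $G$, and let $U$ be any estimate formed from the output of $W'$. By Theorem 2, it suffices to construct an estimate from $Y$ that is at least as good.

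Let $F$ be the distribution function of $T$ under $\mu$, and let $V$ be an independent uniform variable on $[0,1]$. Put
$$S=F(T-)+V\big(F(T)-F(T-)\big).$$
Under $\mu$, the variable $S$ is uniform, and (6) holds with $S$ in place of $T$. Define
$$\beta_\theta(x)=\Pr(S>\theta\mid X=x),\qquad \alpha_c(x)=\Pr(U>c\mid X=x).$$
The function $\theta\mapsto\beta_\theta(x)$ is continuous and nonincreasing, with $\beta_0=1$ and $\beta_1=0$.

We claim that, for $x<x'$ in $G$,

$$
\beta_\theta(x)>\alpha_c(x)\ \Longrightarrow\ \beta_\theta(x')\ge\alpha_c(x').\tag{10}
$$

Let $\kappa$ be the essential infimum of $w(\cdot|x')/w(\cdot|x)$ on $\{S>\theta,\ w(\cdot|x)>0\}$. It is finite because $\beta_\theta(x)>0$. Almost everywhere, $w(\cdot|x')\ge\kappa w(\cdot|x)$ on $\{S>\theta\}$, and by (6) the reverse inequality holds on $\{S\le\theta\}$. So deciding $x'$ when $S>\theta$ is optimal for the weights $(\kappa,1)$. Since $W'\preceq_2W$,
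$$\kappa\beta_\theta(x)+1-\beta_\theta(x')=P_e\big((x,x'),(\kappa,1);W\big)\le\kappa\alpha_c(x)+1-\alpha_c(x').$$
This proves (10).

Now define
$$\theta_c=\sup\{\theta\in[0,1]:\beta_\theta(x)>\alpha_c(x)\text{ for some }x\in G\text{ with }x<c\},$$
with $\sup\varnothing=0$. It is nondecreasing in $c$. By continuity in $\theta$ and (10), every $x\in G$ satisfies
$$\beta_{\theta_c}(x)\le\alpha_c(x)\ \text{ if }x<c,\qquad \beta_{\theta_c}(x)\ge\alpha_c(x)\ \text{ if }x>c.$$

Let $\hat X=\sup\{c:S>\theta_c\}$. Then $\{\hat X>c\}\subseteq\{S>\theta_c\}\subseteq\{\hat X\ge c\}$. Given $X=x\in G$, it follows that
$$\Pr(\hat X>c)\le\Pr(U>c)\ \text{ for }c>x,\qquad \Pr(\hat X<c)\le\Pr(U\le c)\ \text{ for }c<x.$$
In particular, $\hat X$ is finite almost surely. Integrating these tails as in (9) gives $\mathbb E(\hat X-X)^2\le\mathbb E(U-X)^2$. ∎

## Appendix E: Proof of Theorem 4

For outputs $y,y'$, write $r(x)=w(y|x)/w(y'|x)$. The key step replaces two likelihood vectors by their coordinatewise minimum and maximum, as in the usual uncrossing argument for submodular functions. This makes every test harder, yet it can make estimation easier.

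**Lemma 2.** Let $a,b,c\in\mathcal X$ satisfy $\langle a-b,c-b\rangle>0$. Suppose that $r(a)>r(b)>r(c)$ on a set of pairs $(y,y')$ of positive $\mu^2$-measure. Then some prior on $\{a,b,c\}$ has $\sup_M\mathsf{ZZ}^\star_M<\mathrm{mmse}$.

*Proof.* Use $W_b$ as the reference measure. The likelihood vector is then $q=(q_a,1,q_c)$, where $q_x(y)=w(y|x)/w(y|b)$.

The set in the hypothesis is $\{q_a(y)>q_a(y'),\ q_c(y)<q_c(y')\}$. It is a countable union of rectangles defined by rational bounds on $q_a$ and $q_c$. Hence there are disjoint sets $E,E'$ of positive measure, on which $q$ is bounded, and an $\varepsilon>0$ such that
$$q_a(y)>q_a(y'),\qquad q_c(y')-q_c(y)\ge\varepsilon\qquad\text{on }E\times E'.$$

Give $(a,b,c)$ prior masses proportional to $(\delta^2,1,\delta)$. Uniformly on $E\cup E'$, the posterior mean is $\phi=b+\delta q_c(c-b)+O(\delta^2)$. For small $\delta$, on all of $E\times E'$,

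$$
\|\phi(y')-a\|^2-\|\phi(y)-a\|^2=-2\delta\big(q_c(y')-q_c(y)\big)\langle a-b,c-b\rangle+O(\delta^2)<0.\tag{11}
$$

First split the outputs. Multiply $q$ by $1-W_b(E')$ on $E$ and by $1-W_b(E)$ on $E'$. For each $(y,y')\in E\times E'$, add two outputs with likelihood vectors $q(y)$ and $q(y')$ relative to $W_b\otimes W_b$. This changes neither the test errors nor the MMSE.

Now define $W'$ by replacing those two vectors with
$$q(y)\wedge q(y')=(q_a(y'),1,q_c(y)),\qquad q(y)\vee q(y')=(q_a(y),1,q_c(y')).$$
Their sum is unchanged, so $W'$ is a channel. For any test on these points, $H(q)=\max_kp_kq_{x^k}$ satisfies
$$H(q\vee q')=\max\{H(q),H(q')\},\qquad H(q\wedge q')\le\min\{H(q),H(q')\}.$$
By (1), $W'\preceq_MW$ for every $M$.

Use the estimate $\phi(y)$ on the first new output, $\phi(y')$ on the second, and $\phi$ elsewhere. Only the likelihoods of $a$ have moved. The mean squared error therefore differs from $\mathrm{mmse}(P,W)$ by
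$$P(\{a\})\iint_{E\times E'}\big(q_a(y)-q_a(y')\big)\big(\|\phi(y')-a\|^2-\|\phi(y)-a\|^2\big)\,dW_b\,dW_b.$$
This is negative by (11), and Theorem 2 finishes the proof. ∎

**1 implies 2.** This follows from monotonicity in $M$.

**3 implies 1.** The MLR case is Theorem 3. If $W_x$ is constant and $W'\preceq_2W$, the tests with equal weights force $W'_x$ to be constant on $G$. The two channels then have the same MMSE, and (4) applies.

**2 implies 3.** Apply Lemma 2 to all triples of rational points and use continuity. For almost every $(y,y')$, the function $r$ has this property:

> (∗) If $\langle a-b,c-b\rangle>0$, then $r(b)$ is not strictly between $r(a)$ and $r(c)$.

Let $d=1$. If $r$ is not monotone, there are three points at which the value at the middle point is strictly the largest or strictly the smallest. By continuity, we may arrange that the two outer values differ. The median value is then taken at an outer point, contrary to (∗). So $r$ is monotone.

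Enumerate the rational pairs $x^j<\tilde x^j$ in $\mathcal X$, and put
$$T(y)=\sum_{j\ge1}2^{-j}\arctan\frac{w(y|\tilde x^j)}{w(y|x^j)}.$$
If $r$ is nondecreasing and not constant, then $T(y)>T(y')$. Hence $T(y)\le T(y')$ forces $r$ to be nonincreasing, which is (6).

Let $d\ge2$. If $r$ is not constant, then by connectedness it fails to be locally constant at some point $a$. Choose $c$ close to $a$ with $r(c)\ne r(a)$. Join $a$ to $c$ by the major arc of a small circle contained in $\mathcal X$. Some interior point $b$ of the arc has $r(b)$ strictly between $r(a)$ and $r(c)$. The inscribed angle at $b$ is acute, contrary to (∗).

So $r$ is constant for almost every $(y,y')$. By Fubini's theorem, there is a $y'$ such that $w(y|x)=k(y)\,w(y'|x)$ for almost every $y$ and all $x$. Integrating over $y$ shows that $w(y'|x)$ is constant in $x$. Hence $W_x$ does not depend on $x$. ∎

## Appendix F: Proofs of the Examples

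**Example 1.** For $M=2$ we have $h_1(t)=\int\min\{f_X(x),f_X(x+t)\}\,dx$. For $t\ge1$ this equals $(\frac32-t)_+$. Taking $\Delta=1$ in (2) gives
$$\frac14+\int_1^{3/2}(t-1)\Big(\frac32-t\Big)dt=\frac14+\frac1{48}=\frac{13}{48}=\mathrm{Var}(X).$$

**Example 2.** We use a standard construction of a perfect set with distinct differences. Let $n(\cdot)$ number the nonempty finite binary strings by the positive integers. For $\omega\in\{0,1\}^{\mathbb N}$, put
$$x(\omega)=\sum_{j\ge1}4^{-n(\omega_1\cdots\omega_j)}.$$
Let $P$ be the law of $x(\omega)$ under fair coin tossing. The map is injective, so $P$ has no atoms.

The base-4 digits of $x(\omega)+x(\omega')$ lie in $\{0,1,2\}$ and determine the unordered pair $\{\omega,\omega'\}$. Hence each $t\ne0$ is the difference of at most one ordered pair of points in the range of $x(\cdot)$. Distinct translates of $P$ are therefore mutually singular.

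In Definition 2, almost every test thus has only one nonzero weight, and $h_1\equiv0$. On the Gaussian channel every posterior is equivalent to $P$, so the MMSE is positive. Theorem 3 shows that $\mathsf{ZZ}^\star_2$ equals it.

**Example 3.** The posterior is uniform on the observed pair. Hence
$$\mathrm{mmse}=\tfrac14\mathbb E(X-X')^2=\frac{N+1}{24N}.$$

Define $W'$ as follows. Choose $j\in\{0,\dots,n-1\}$ with probability $2^j/(N-1)$. Split the grid into $2^j$ equal consecutive blocks, and reveal the block containing $X$. Then
$$\mathrm{mmse}(P,W')\le\sum_{j<n}\frac{2^j}{N-1}\cdot\frac{4^{-j}}{12}\le\frac1{6(N-1)}.$$
It remains to show that $W'\preceq_MW$ for every $M$.

In both channels, each output is a set $B$ with likelihood $\omega_B\mathbb 1\{x\in B\}$. For a given test, let $v_x$ be the largest weight assigned to $x$, or zero if none is assigned. The last integral in (1) is
$$\int_0^\infty\sum_B\omega_B\,\mathbb 1\big\{B\cap\{v>\lambda\}\ne\varnothing\big\}\,d\lambda.$$
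Suppose that $\{v>\lambda\}$ has $m$ points. For $W$, the inner sum equals $m-\binom m2/(N-1)$. For $W'$, it is at most
$$\sum_{j<n}\frac{2^j\min\{m,2^j\}}{N-1}=m-\frac1{N-1}\sum_{j<n}2^j(m-2^j)_+.$$
The last sum vanishes at $m=0$. When $m<N$ increases by one, it grows by $\sum_{2^j\le m}2^j\ge m$. It is therefore at least $\binom m2$.

Thus every test error under $W'$ is at least the corresponding error under $W$, and Theorem 2 applies. ∎
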